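\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{ass}{Assumption}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\rg}{\mathsf{r}}

\title{Multiplicative Reconstruction of \'Etale Groupoids with Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover a Hausdorff \'etale groupoid from the multiplicative semigroup and the diagonal of its reduced C*-algebra or $L^p$-algebra, provided its interior isotropy groups are torsion-free abelian. This strengthens both
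\begin{itemize}
\item Bice-Clark's reconstruction, which for these algebras needs effectiveness;
\item Carlsen-Ruiz-Sims-Tomforde's reconstruction, which needs a *-isomorphism and a hypothesis on both of the groupoids being compared.
\end{itemize}
We also show that, even for *-isomorphisms, no other elementary amenable, linear or lawless group can be admitted as isotropy together with its subgroups. In particular, reconstruction already fails for the Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An effective Hausdorff \'etale groupoid is determined by its reduced C*-algebra together with the diagonal \cite{Kum86,Ren08}, and there is a similar result for $L^p$-algebras \cite{CGT24}. Bice and Clark showed, in the spirit of Milgram \cite{Mil49}, that only the multiplication is needed. Their main theorem \cite[Theorem 5.3]{BC21} recovers a groupoid from any \emph{bumpy} semigroup of functions on its bisections. To apply it to an algebra one must first locate such functions, and for C*-algebras and $L^p$-algebras their condition for doing so \cite[Corollary 6.7]{BC21} amounts to effectiveness. The later theory in \cite{BCLM} allows any isotropy, but takes a semigroup of functions on bisections as part of the data.

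In another direction, Carlsen, Ruiz, Sims and Tomforde \cite[Theorem 3.3]{CRST21} proved that two second countable Hausdorff \'etale groupoids, both with torsion-free abelian interior isotropy groups, are isomorphic if there is a diagonal-preserving *-isomorphism between their reduced C*-algebras. As noted in \cite[Remark 6.8]{BC21}, this is not covered by bumpy semigroups. The difficulty is that normalisers need no longer be supported on bisections. In \cite{CRST21} they are sorted into homotopy classes, which requires the norm.

We extend the main theorem of \cite{BC21} to these normalisers, and obtain the following. Here $F^p_\lambda(G)$ is the reduced $L^p$-algebra of $G$, so $F^2_\lambda(G)=C^*_r(G)$.

\begin{mainthm}\label{A}
Let $G$ and $G'$ be locally compact Hausdorff \'etale groupoids and let $p,q\in[1,\infty)$. Suppose the interior isotropy groups of $G$ are torsion-free abelian. If some multiplicative bijection $F^p_\lambda(G)\to F^q_\lambda(G')$ takes $C_0(G^0)$ onto $C_0(G'^0)$, then $G$ and $G'$ are isomorphic \'etale groupoids.
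\end{mainthm}

The bijection need not be additive, continuous or *-preserving. There is no countability assumption, and no assumption on the isotropy of $G'$. For $p\neq2$, this complements \cite{GPT25}, which deals with isometric algebra isomorphisms and ample groupoids with arbitrary isotropy.

Next we ask whether more isotropy can be allowed. Call a group $\Gamma$ \emph{recoverable} if any two second countable locally compact Hausdorff \'etale groupoids, all of whose interior isotropy groups embed in $\Gamma$, are isomorphic whenever there is a diagonal-preserving *-isomorphism between their reduced C*-algebras. Torsion-free abelian groups are recoverable, and so are subgroups of recoverable groups.

\begin{mainthm}\label{B}
Every recoverable group is torsion-free and satisfies a non-trivial law. Its two-generator subgroups are amenable and its elementary amenable subgroups are abelian. In particular, a group which is elementary amenable, linear or lawless is recoverable if and only if it is torsion-free abelian.
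\end{mainthm}

Reconstruction obviously fails when non-isomorphic groups share a reduced C*-algebra, as happens for the groups of order $4$ and, by \cite{CHS26}, for some torsion-free groups. Our obstructions are of a different kind. For instance, the Heisenberg group is determined by its C*-algebra \cite{ER18}, yet it is not recoverable.

We do not prove that \emph{every} recoverable group is abelian. By Theorem \ref{B}, an exception would contain a torsion-free two-generator amenable group which satisfies a law and is not elementary amenable. We know of no such group; see \cite{KS21} for closely related questions.

\subsection{Outline}

After fixing notation in Section \ref{Notation}, we observe in Section \ref{Symbols} that the ultrafilter argument of \cite{BC21} works for any semigroup whose elements can be assigned suitable bisections, which we call symbols.

Section \ref{Commutant} develops Fourier analysis on the commutant of the diagonal. The key step comes in Section \ref{Exponentials}, where we describe the local exponentials of the commutant using only products. We use them to thicken the diagonal. In Section \ref{Reconstruction} we then construct symbols for normalisers and prove Theorem \ref{A}.

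Section \ref{Nonabelian}, which can be read independently, contains the counterexamples proving Theorem \ref{B}. The final section treats gradings.

\section{Notation}\label{Notation}

All \'etale groupoids $G$ are locally compact with Hausdorff unit space $G^0$. We write $\s$ and $\rg$ for source and range, $G_x=\s^{-1}\{x\}$, and $\mathcal B^\circ(G)$ for the open bisections. We write $V\Subset W$ if $V\subseteq K\subseteq W$ for some compact $K$. Let
\[I=\mathrm{int}\{g\in G:\s(g)=\rg(g)\}\qquad\text{and}\qquad I_x=I\cap G_x.\]
The groups $I_x$ are the \emph{interior isotropy groups}.

Let $G$ be Hausdorff and $p\in[1,\infty)$. Then $F^p_\lambda(G)$ is the completion of $C_c(G)$ in the norm
\[\|a\|=\sup_{x\in G^0}\big\|(a(gh^{-1}))_{g,h\in G_x}\big\|_{B(\ell^p(G_x))}.\]
This dominates the supremum norm and agrees with it for functions supported on a bisection. As usual, we identify elements of $F^p_\lambda(G)$ with functions in $C_0(G)$, multiplied by convolution (see \cite[Proposition II.4.2]{Ren80} and \cite[\S4]{CGT24}). Supports are open, i.e. $\supp(a)=\{g:a(g)\neq0\}$. Exponentials are taken in the unitisation, whose unit we view as the characteristic function of $G^0$.

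A \emph{bump} at $g\in G$ is a function $v\in C_c(B)$, for some $B\in\mathcal B^\circ(G)$, which has values in $[0,1]$ and equals $1$ near $g$. Then $v^*(h)=v(h^{-1})$ defines a bump at $g^{-1}$. A product of bumps at composable $g$ and $h$ is a bump at $gh$.

\section{Symbols}\label{Symbols}

Let $T$ be a semigroup with zero and let $E\ni0$ be a subsemigroup. Following \cite{BC21}, define \emph{domination} by
\[a\prec_sb\quad\Leftrightarrow\quad asb=a=bsa\ \text{ and }\ as,sa\in E,\]
and write $a\prec b$ if this holds for some $s\in T$. A \emph{filter} is a non-empty $F\subseteq T$ such that $a,b\in F$ if and only if $c\prec a,b$ for some $c\in F$. The maximal filters omitting $0$ are the \emph{ultrafilters}. They form a space $\mathcal U(T,E)$, with the topology generated by the sets $\{U:a\in U\}$ for $a\in T$.

\begin{dfn}
Let $G$ be an \'etale groupoid. Given a map $a\mapsto O_a$ from $T$ to $\mathcal B^\circ(G)$, put $T_g=\{a\in T:g\in O_a\}$. We call it a \emph{symbol map} for $(T,E)$ if
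\begin{gather}
\tag{Basic}\label{Basic}O_0=\emptyset,\quad O_{ab}=O_aO_b\quad\text{and}\quad(O_a)_{a\in T}\text{ is a basis for }G;\\
\tag{Filtered}\label{Filtered}T_g\text{ is a filter, for all }g\in G;\\
\tag{Proper}\label{Proper}0\neq a\prec b\prec c\quad\Rightarrow\quad O_a\Subset O_c\neq\emptyset.
\end{gather}
\end{dfn}

\begin{thm}\label{Recovery}
Given a symbol map, $g\mapsto T_g$ is a homeomorphism from $G$ onto $\mathcal U(T,E)$, and $T_gT_h\subseteq T_k$ if and only if $gh$ is defined and equals $k$.

Hence if $(T',E')$ has a symbol map on $G'$ and $\phi:T\to T'$ is an isomorphism with $\phi[E]=E'$, then $\phi[T_g]=T'_{\widetilde\phi(g)}$ defines an \'etale groupoid isomorphism $\widetilde\phi:G\to G'$.
\end{thm}

\begin{proof}
By \eqref{Filtered}, $a\prec b$ implies $O_a\subseteq O_b$. Let $F$ be a filter omitting $0$. By \eqref{Proper}, the sets $O_a$ with $a\in F$ are non-empty and directed downwards by $\Subset$. Fix $f\in F$ and consider the compact subsets of $O_f$ which contain one of these sets. They have the finite intersection property, and the bisection $O_f$ is Hausdorff, so they have a common point $g$. Each $O_a$ with $a\in F$ contains one of them, so $F\subseteq T_g$.

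As $G$ is $T_1$ and the symbols form a basis, $T_g\subseteq T_h$ implies $g=h$. So $g\mapsto T_g$ is a bijection onto $\mathcal U(T,E)$. It takes $O_a$ to $\{U:a\in U\}$ and is thus a homeomorphism.

By \eqref{Basic}, $T_gT_h\subseteq T_{gh}$ when $gh$ is defined. Conversely, if $T_gT_h\subseteq T_k$ then $k\in VW$ for all open bisections $V\ni g$ and $W\ni h$. The factorisation of $k$ in $VW$ is unique, so it does not change as $V$ and $W$ shrink. It must therefore be $k=gh$.
\end{proof}

\begin{xpl}
Let $S$ be a bumpy semigroup of $Y$-valued partial functions with diagonal $D$, in the sense of \cite{BC21}. Let $O_a$ be the interior of the set on which $a$ takes invertible values. As $Y$ is $1$-cancellative, a product in $Y$ is invertible exactly when both factors are. With the Urysohn axiom, this gives \eqref{Basic}. The first step in the proof of \cite[Theorem 5.3]{BC21} is \eqref{Filtered}. Also $a\prec b\prec c$ implies $\mathrm{dom}(a)\Subset\mathrm{dom}(b)\subseteq O_c$ by \cite[\S4]{BC21}, giving \eqref{Proper}. So Theorem \ref{Recovery} includes the reconstruction in \cite[Theorem 5.3 and Corollary 5.4]{BC21}, on which its proof is modelled.
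\end{xpl}

In Section \ref{Reconstruction}, the symbol will instead select one arrow from each coset of an isotropy group, by means of a winding number.

\section{The Commutant}\label{Commutant}

\begin{ass}
Until the end of Section \ref{Reconstruction}, $G$ is a Hausdorff \'etale groupoid and
\[A=F^p_\lambda(G),\qquad D=C_0(G^0),\qquad C=\{a\in A:ad=da\text{ for all }d\in D\}.\]
\end{ass}

As $ad(g)=a(g)d(\s(g))$ and $da(g)=d(\rg(g))a(g)$, the Banach algebra $C$ consists of those $a\in A$ with $\supp(a)\subseteq I$. The convolution formula shows that
\begin{equation}\label{Commutative}
C\text{ is commutative}\qquad\Leftrightarrow\qquad\text{every }I_x\text{ is abelian}.
\end{equation}

\begin{ass}
Until the end of Section \ref{Reconstruction}, every $I_x$ is abelian.
\end{ass}

Let $\|a\|_x$ be the norm of convolution by $a|_{I_x}$ on $\ell^p(I_x)$. It is at most $\|a\|$, being the norm of a submatrix, and at most $\sum_{g\in I_x}|a(g)|$. For $c\in C$, the matrices defining $\|c\|$ are block diagonal along the cosets $I_{\rg(h)}h$, so $\|c\|=\sup_x\|c\|_x$.

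The next result needs care because $I$ may not be closed. For C*-algebras it goes back to \cite[\S5]{CRST21}. We use Bochner-Fej\'er summation, writing $\cdot$ for pointwise products.

\begin{lm}\label{Density}
Every $c\in C$ is a limit of functions $m\cdot c$ with $m\in C_c(I)$.
\end{lm}

\begin{proof}
Call $m:I_y\to[0,1]$ a \emph{kernel} if $m(g)=\sum_h\xi(gh)\xi(h)$ for some finitely supported unit vector $\xi\geq0$ in $\ell^2(I_y)$. A kernel is an average of characters, and multiplying by a character preserves $\|\cdot\|_y$, so $\|m\cdot a\|_y\leq\|a\|_y$. Given $h_1,\dots,h_n\in I_y$ and $M\in\mathbb N$, let $\xi^2$ be the distribution of $h_1^{k_1}\cdots h_n^{k_n}$, where the $k_i$ are independent and uniform in $\{1,\dots,M\}$. The resulting kernel is supported on products of at most $nM$ factors $h_i^{\pm1}$, and
\[m(h_i)\geq\sum_h\min(\xi(h_ih)^2,\xi(h)^2)\geq1-1/M.\]

Fix $\epsilon>0$ and $f\in C_c(G)$ with $\|c-f\|<\epsilon$. Take a compact $K=K^{-1}$ containing $\supp(f)$ and $\s[K]$. Compact sets are covered by finitely many bisections, so there is a bound $n$ on all $|K\cap G_y|$. Let $M>n\|f\|_\infty/\epsilon$, let $L=K^{nM}$, and let $N$ bound all $|L\cap G_y|$. For each $y\in\s[K]$, the construction above gives a kernel $m_y$ on $I_y$, supported in $L$, with $\|(1-m_y)\cdot f\|_y\leq\epsilon$. Hence $\|(1-m_y)\cdot c\|_y\leq3\epsilon$.

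Now fix $x\in\s[K]$ and choose a kernel $m$ on $I_x$ with $|(1-m)\cdot c|<\epsilon/N$ on $L\cap I_x$. Extending its vector $\xi$ by bumps with disjoint supports in $I$, we extend $m$ to an element of $C_c(I)$ which is a kernel on $I_y$ for all $y$ near $x$. As $c$ vanishes off $I$, the inequality holds on all of $L\cap G_x$. By compactness of $L$, it holds on $L\cap G_y$ for all $y$ near $x$. For such $y$ in $\s[K]$,
\[\|(1-m)\cdot c\|_y\leq\|(1-m)\cdot(1-m_y)\cdot c\|_y+\|m_y\cdot(1-m)\cdot c\|_y\leq6\epsilon+\epsilon.\]
For $y\notin\s[K]$ we have $\|c\|_y<\epsilon$. So patching finitely many such $m$ with a partition of unity on $\s[K]$ yields $m'\in C_c(I)$ with $\|c-m'\cdot c\|\leq7\epsilon$.
\end{proof}

Let $\widehat I_x$ be the compact dual of $I_x$, and let $\hat g$ be the character of $\widehat I_x$ given by $g\in I_x$. For $f\in C_c(I)$, put $\hat f_x=\sum_{g\in I_x}f(g)\hat g$. Testing on characters restricted to F{\o}lner sets shows that $\|\hat f_x\|_\infty\leq\|f\|_x$. By Lemma \ref{Density}, we get a contractive homomorphism $c\mapsto\hat c_x$ from $C$ to $C(\widehat I_x)$. The Fourier coefficients of $\hat c_x$ are the values of $c$ on $I_x$. Let
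\[D_x=\{d\in D:d(x)\neq0\}.\]

\begin{prp}\label{Spectrum}
Let $c\in C$ and $x\in G^0$.
\begin{enumerate}
\item $\hat c_x=0$ if and only if $c=c'd$ for some $c'\in C$ and $d\in D\setminus D_x$.
\item The function $y\mapsto\|\hat c_y\|_\infty$ is upper semicontinuous, and its supremum is the spectral radius of $c$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) If $\hat c_x=0$ then, by Lemma \ref{Density}, $c$ is a limit of functions in $C_c(I)$ vanishing on $I_x$. Each is a finite sum of such functions supported on bisections, so $c$ lies in the closed span of $C\,C_0(G^0\setminus\{x\})$. By the Cohen-Hewitt factorisation theorem \cite[32.22]{HR70}, every element of this closed span is a single product. The converse is clear.

(2) As $CD$ is dense in $C$, a character $\omega$ of $C$ restricts on $D$ to evaluation at some $y\in G^0$, which depends continuously on $\omega$. By (1), $\omega$ factors on $C_c(I)$ through the group algebra of $I_y$. The resulting homomorphism $\chi:I_y\to\mathbb C\setminus\{0\}$ is bounded because bumps have norm $1$. So $\chi\in\widehat I_y$ and, by density, $\omega(c)=\hat c_y(\chi)$. This gives the spectral radius. It also shows that, for $r>0$, the set $\{y:\|\hat c_y\|_\infty\geq r\}$ is a continuous image of the compact set $\{\omega:|\omega(c)|\geq r\}$.
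\end{proof}

\section{Exponentials}\label{Exponentials}

For $x\in G^0$ and $a,b$ in the unitisation of $A$, define
\[a\sim_xb\qquad\Leftrightarrow\qquad\exists d\in D_x\ (ad=bd).\]
This says that $a$ and $b$ agree on $G_y$ for all $y$ near $x$. It is preserved by multiplying on the left by $A$ and on the right by $C$. Any two bumps at $g$ are $\sim_{\s(g)}$-equivalent. The quotient $C/{\sim_x}$ is a commutative monoid, and we call $c\in C$ \emph{invertible at $x$} if its class is invertible. We call $c$ an \emph{exponential at $x$} if $c\sim_xe^h$ for some $h\in C$.

\begin{lm}\label{Log}
If $c\in C$ and $\hat c_x=e^\eta$ for some $\eta\in C(\widehat I_x)$, then $c$ is an exponential at $x$.
\end{lm}

\begin{proof}
Approximating $\eta$ by a trigonometric polynomial, we find $f\in C_c(I)$ with $\|\hat c_xe^{-\hat f_x}-1\|_\infty<1/2$. Let $c'=ce^{-f}-d$, where $d\in D$ is a bump at $x$. By Proposition \ref{Spectrum}, $c'd'$ has spectral radius at most $1/2$ for some bump $d'\in D$ at $x$. Then $h=f+\log(1+c'd')\in C$ satisfies $e^h=e^f(1+c'd')\sim_xc$.
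\end{proof}

\begin{prp}\label{Torsion}
$I_x$ is torsion-free if and only if $C/{\sim_x}$ has exactly two idempotents.
\end{prp}

\begin{proof}
If $v\in C$ is a bump at an element of $I_x$ of finite order $n>1$, then $v^n\sim_x1$. So $\frac1n\sum_{k=1}^nv^k$ represents an idempotent other than $0$ and $1$.

Conversely, say $I_x$ is torsion-free, so $\widehat I_x$ is connected. If $c^2\sim_xc$ then $\hat c_x$ is $0$ or $1$. Subtracting $c$ from a bump at $x$ if necessary, assume $\hat c_x=0$. For $y$ near $x$, the function $\hat c_y$ is then an idempotent of norm less than $1$, by Proposition \ref{Spectrum}. Thus $c\sim_x0$.
\end{proof}

As in \cite{CRST21}, we rely on the Bohr-van Kampen theorem (see \cite{vK37} or \cite[Theorem 8.57]{HM}). It says that when $I_x$ is torsion-free, every nowhere zero continuous function on $\widehat I_x$ has the form
\begin{equation}\label{BvK}
\hat ge^\eta,\qquad\text{for a unique }g\in I_x\text{ and some }\eta\in C(\widehat I_x).
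\end{equation}
We must tell these two factors apart using only products. Divisibility does not suffice, as the case $I_x=\mathbb Q$ shows. The remedy is to ask that the roots have a common fixed element.

\begin{dfn}
We call $u\in C$ \emph{pinned} at $x$ if $u$ is invertible at $x$ and there is $a\in C$ with $\hat a_x\neq0$ such that
\[\tag{Pinned}\forall n\geq1\ \exists w\in C\ (w^n\sim_xu\ \text{ and }\ wa\sim_xa).\]
\end{dfn}

\begin{thm}\label{ExpChar}
Suppose $I_x$ is torsion-free. Then $u\in C$ is an exponential at $x$ if and only if $u$ is invertible at $x$ and either
\begin{enumerate}
\item every $c\in C$ with $\hat c_x\neq0$ is invertible at $x$, or
\item $u\sim_xu_1u_2$ for some $u_1,u_2\in C$ which are pinned at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
If $I_x$ is trivial then, by Lemma \ref{Log}, (1) holds and every element invertible at $x$ is an exponential at $x$. So assume we have $k\in I_x\setminus\{x\}$. Then (1) fails, as $1-\hat k$ is non-zero but has a zero.

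Suppose $u$ is pinned at $x$, with witnesses $a$ and $w_n$. By \eqref{BvK}, write $\hat u_x=\hat ge^\eta$ and $(\hat w_n)_x=\hat g_ne^{\eta_n}$. Uniqueness gives $g_n^n=g$, so $n\eta_n-\eta$ is constant by connectedness. On the non-empty open set $V=\{\chi:\hat a_x(\chi)\neq0\}$ we have $(\hat w_n)_x=1$. Hence
\[\hat g_n(\chi\psi^{-1})=e^{(\eta(\psi)-\eta(\chi))/n},\qquad\text{for all }\chi,\psi\in V.\]
So $\hat g_n\to1$ uniformly on $VV^{-1}$. As $\widehat I_x$ is compact and connected, it is a finite power of $VV^{-1}$, so $\hat g_n\to1$ uniformly everywhere. Thus $g_n=x$ for large $n$, whence $g=x$. By Lemma \ref{Log}, pinned elements are exponentials at $x$, and hence so are their products.

Conversely, suppose $u\sim_xe^h$. Take an open bisection $B\subseteq I$ containing $k$ and a bump $d\in C_c(\s[B])$ at $x$. For $n\in\mathbb Z$, let $v_n\in C$ equal $d\circ\s$ on the bisection $B^n$ and $0$ elsewhere, where $B^0=\s[B]$. Then $\|v_n\|=1$ and $v_mv_n=v_{m+n}d$. For a smooth function $f(\zeta)=\sum_nc_n\zeta^n$ on $\mathbb T$, put $f(B)=\sum_nc_nv_n\in C$. Then
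\[f(B)f'(B)=(ff')(B)d\qquad\text{and}\qquad\widehat{f(B)}_x=f\circ\hat k,\]
for any two such functions $f$ and $f'$. Choose smooth $f_1,f_2$ and non-zero smooth $\theta_1,\theta_2$ with $f_1+f_2=1$ and $f_j\theta_j=0$. Put $h_j=hf_j(B)$ and $a_j=\theta_j(B)$. As $k$ has infinite order, $\hat k$ maps onto $\mathbb T$, so $(\hat a_j)_x\neq0$. Also $h_ja_j=0$, so the roots $de^{h_j/n}$ show that $u_j=de^{h_j}$ is pinned at $x$. Finally, $h_1+h_2=hd$, so $u_1u_2\sim_xu$.
\end{proof}

\section{Groupoid Reconstruction}\label{Reconstruction}

\begin{ass}
In this section, every $I_x$ is torsion-free abelian.
\end{ass}

We use the normalisers of \cite[\S6]{BC21}, but with a larger diagonal:
\begin{align}
\tag{Normalisers}T&=\{a\in A:aD=Da\}.\\
\tag{Thick Diagonal}E&=\{t\in C:\forall x\in G^0\ \exists d\in D\ \exists h\in C\ (t\sim_xde^h)\}.
\end{align}
These are semigroups with $D\subseteq E\subseteq C\subseteq T$. Moreover, $T$ contains all bumps and is closed under multiplication on either side by $e^h$, for $h\in C$.

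Let $a\in T$. For each $d\in D$ we have $d'\in D$ with $da=ad'$, so $d\circ\rg=d'\circ\s$ on $\supp(a)$. Thus elements of $\supp(a)$ with the same source have the same range, and symmetrically. As supports are open,
\begin{equation}\label{Isosection}
\supp(a)^{-1}\supp(a)\cup\supp(a)\supp(a)^{-1}\subseteq I.
\end{equation}
Define the symbol of $a\in T$ by
\[O_a=\{g\in G:a\sim_{\s(g)}ve^h\text{ for some bump $v$ at $g$ and some }h\in C\}.\]

\begin{lm}\label{LocalForm}
Let $a\in T$ and $x\in G^0$. If $a$ vanishes on $G_x$ then $O_a\cap G_x=\emptyset$. If $g\in\supp(a)\cap G_x$ then $a\sim_xvc$, for some bump $v$ at $g$ and some $c\in C$. Whenever $a\sim_xvc$, where $v$ is a bump at any $g\in G_x$ and $c\in C$,
\[O_a\cap G_x=\begin{cases}\{gi\}&\text{if }\hat c_x=\hat\imath e^\eta\text{ with }i\in I_x\text{ and }\eta\in C(\widehat I_x),\\ \emptyset&\text{if $\hat c_x$ has a zero.}\end{cases}\]
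\end{lm}

\begin{proof}
If $v$ is a bump at $g\in G_x$, then on $G_x$ the function $vc$ is supported in $gI_x$ and given by $vc(gj)=c(j)$. As $e^h$ does not vanish on $I_x$, the first claim follows. For the second, choose $v$ with support in $\supp(a)$. By \eqref{Isosection}, $c=v^*a\in C$ and $vv^*a\sim_xa$.

Now suppose $a\sim_xvc$. If $\hat c_x=\hat\imath e^\eta$, take a bump $w\in C$ at $i$. By Lemma \ref{Log}, $w^*c\sim_xe^h$ for some $h\in C$, so $a\sim_xvwe^h$ and $gi\in O_a$. Conversely, say $vc\sim_xv'e^h$ for a bump $v'$ at $g'\in G_x$. Comparing both sides on $G_x$ gives $g'=gi$ for some $i\in I_x$, and $\hat c_x=\hat\imath e^{\hat h_x}$. This determines $i$, by \eqref{BvK}.
\end{proof}

\begin{thm}\label{Main}
The map $a\mapsto O_a$ is a symbol map for $(T,E)$. Thus $g\mapsto T_g$ identifies $G$ with $\mathcal U(T,E)$.
\end{thm}

\begin{proof}
Each $O_a$ is open by its definition. By Lemma \ref{LocalForm}, $\s$ is injective on $O_a$ and $O_a\subseteq\supp(a)I$. So $\rg$ is injective on $O_a$ too, by \eqref{Isosection}. The lemma also gives $O_v=\supp(v)$ for bumps $v$, so the symbols form a basis. For $t\in E$ it gives $O_t=\s[\supp(t)]\subseteq G^0$, and $t$ is invertible at each point of this set.

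\smallskip\noindent\eqref{Basic} It remains to compare $O_{ab}$ and $O_aO_b$ on each $G_x$. Both miss $G_x$ unless we have $k\in\supp(b)\cap G_x$ and $g\in\supp(a)\cap G_y$, where $y=\rg(k)$. In that case, write $a\sim_yvc$ and $b\sim_xwc'$, with bumps $v$ at $g$ and $w$ at $k$. Then
\[ab\sim_xvcwc'\sim_x(vw)(w^*cw)c'.\]
Here $w^*cw\in C$ is given on $I_x$ by $j\mapsto c(kjk^{-1})$. So the transform of $(w^*cw)c'$ at $x$ has a zero exactly when $\hat c_y$ or $\hat c'_x$ does. Otherwise, if $i$ and $i'$ are the group elements assigned to $\hat c_y$ and $\hat c'_x$ by \eqref{BvK}, this transform is assigned $k^{-1}iki'$. As $gk(k^{-1}iki')=(gi)(ki')$, Lemma \ref{LocalForm} yields $O_{ab}=O_aO_b$.

\smallskip\noindent\eqref{Filtered} If $a\prec_sb$ then $O_a=O_{as}O_b\subseteq O_b$, so $T_g$ is closed upwards. For directedness, fix a bump $v$ at $g$ and let $x=\s(g)$. It suffices to show that any $a\in T_g$ dominates $u=vd\in T_g$ whenever $d\in D$ is a bump at $x$ with small enough support.

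Take $h\in C$ and an open $U\ni x$ such that $v^*v=1$ on $U$ and $a=ve^h$ on $\s^{-1}[U]$. Let $d\in C_c(U)$ and $s=e^{-h}v^*$. Then
\[su=de^{-h}\in E,\qquad us=(vdv^*)e^{-vhv^*}\in E\qquad\text{and}\qquad asu=u.\]
For each $y\in U$, the normaliser $v^*a$ agrees with $e^h$ on $G_y$, so its support meets $I_y$. By \eqref{Isosection}, every element of its support with source or range $y$ lies in $I_y$. Hence $dv^*a=v^*ad=e^hd$, so $usa=ve^{-h}dv^*a=u$. Thus $u\prec_sa$.

\smallskip\noindent\eqref{Proper} Suppose $0\neq a\prec_sb$. Put $t=sa\in E$ and $U=O_t$. As $a=bt$, we have $U\neq\emptyset$ and $O_a=O_bU$. Since $sbt=t$ and $t$ is invertible at each $y\in U$, we get $sb\sim_y1$. So $sb$ agrees with the characteristic function of $G^0$ on $\s^{-1}[U]$. Both functions are continuous and $\s$ is open, so they agree on $\s^{-1}[\overline U]$. As $sb\in C_0(G)$, it follows that $\overline U$ is compact. By Lemma \ref{LocalForm}, $\overline U\subseteq O_{sb}=O_sO_b$, so $\overline U\subseteq\s[O_b]$. Thus $O_b\overline U$ is a non-empty compact set between $O_a$ and $O_b$.
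\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\phi$ be the given bijection, and mark objects defined from $G'$ with a prime. First apply Theorems \ref{Main} and \ref{Recovery} to the groupoids $G^0$ and $G'^0$, whose normalisers and thick diagonals are just $D$ and $D'$. This gives a homeomorphism $\tau:G^0\to G'^0$ with $\phi[D_x]=D'_{\tau(x)}$. So $\phi$ carries $\sim_x$ to $\sim_{\tau(x)}$.

Clearly $\phi[C]=C'$ and $\phi[T]=T'$. By \eqref{Commutative}, the interior isotropy groups of $G'$ are abelian. By Proposition \ref{Torsion}, they are torsion-free. So all the results above apply to $G'$ too.

By Proposition \ref{Spectrum} (1) and Theorem \ref{ExpChar}, being an exponential at $x$ can be expressed using only $C$, $D$, $D_x$ and the product. Hence $\phi$ maps the exponentials at $x$ onto those at $\tau(x)$, and so $\phi[E]=E'$. Theorems \ref{Main} and \ref{Recovery} now give an isomorphism $\widetilde\phi:G\to G'$.
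\end{proof}

\section{Non-Abelian Isotropy}\label{Nonabelian}

For invertible elements of a unital C*-algebra, write $u\simeq v$ if they are joined by a path of invertibles. Between unitaries, the path can be taken to be unitary by polar decomposition. We regard a group $\Gamma$ as a group of unitaries in $C^*_r(\Gamma)$, and $\{1,2\}^2$ as the pair groupoid.

\begin{prp}\label{Torus}
Let $\Gamma$ be a countable recoverable group, $\sigma\in\mathrm{Aut}(\Gamma)$ and $g\in\Gamma$. If $w\simeq g\sigma(w)$ for some unitary $w\in C^*_r(\Gamma)$, then $k=g\sigma(k)$ for some $k\in\Gamma$. In particular, $g\simeq1$ implies $g=1$.
\end{prp}

\begin{proof}
Define an automorphism of the discrete groupoid $K=\Gamma\times\{1,2\}^2$ by
\[\alpha_g(k,i,j)=(g_i\sigma(k)g_j^{-1},i,j),\qquad\text{where }g_1=g\text{ and }g_2=1.\]
Let $G(g)$ be $K\times[0,1]$ with each $(\kappa,0)$ identified with $(\alpha_g(\kappa),1)$. This is a Hausdorff \'etale groupoid over two circles, all of whose isotropy groups are isomorphic to $\Gamma$. Its reduced C*-algebra is the mapping torus
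\[\{f\in C([0,1],M_2(C^*_r(\Gamma))):f(1)=\mathrm{diag}(g,1)\,\sigma(f(0))\,\mathrm{diag}(g,1)^*\}.\]
Take a unitary path $(w_t)$ from $w$ to $g\sigma(w)$. Conjugation by $\mathrm{diag}(w_t,1)$ is a *-isomorphism from $C^*_r(G(1))$ onto $C^*_r(G(g))$ which fixes the diagonal. Hence $G(1)\cong G(g)$.

The connected components of $G(g)$ correspond to the orbits of $\alpha_g$, and those which are bisections correspond to fixed points. As $\alpha_1$ fixes $(1,1,2)$, the groupoid $G(1)$ has such a component outside its isotropy. So $\alpha_g$ fixes some $(k,1,2)$, i.e. $k=g\sigma(k)$. For the last statement, take $\sigma=\mathrm{id}$ and $w=1$.
\end{proof}

\begin{prp}\label{Heisenberg}
The integer Heisenberg group is not recoverable.
\end{prp}

\begin{proof}
Let $\Gamma$ be this group, with generators $u,v$ and central $z=uvu^{-1}v^{-1}$. Define $\sigma$ by $\sigma(u)=u$ and $\sigma(v)=v^{-1}$. Then $z\sigma(u^lv^mz^n)=u^lv^{-m}z^{1-n}$, so $k=z\sigma(k)$ has no solution in $\Gamma$. By Proposition \ref{Torus}, it suffices to find a unitary $w\simeq z\sigma(w)$.

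Composing $\sigma$ with the automorphisms of $C^*_r(\Gamma)$ which multiply both $u$ and $v$ by $\zeta\in\mathbb T$, we join $\sigma$ to the automorphism $\rho$ with
\[\rho(u)=-u,\qquad\rho(v)=-v^*\qquad\text{and}\qquad\rho(z)=z^*.\]
So it is enough to arrange $w\simeq z\rho(w)$. Put
\[a_1=u+u^*,\qquad a_2=v+v^*\qquad\text{and}\qquad a_3=i(u-u^*)(v-v^*).\]
Let $a$ be the self-adjoint part of $a_1+a_2+a_3$, a Harper operator with a second-neighbour term. Then $\rho(a)=-a$. Modulo the closed ideal generated by $1+z$, we have $uv=-vu$. There $a_1,a_2,a_3$ are self-adjoint and pairwise anticommute, so
\[a^2=a_1^2+a_2^2+(4-a_1^2)(4-a_2^2)\geq4,\]
as $a_1^2$ and $a_2^2$ commute and have spectra in $[0,4]$. Thus $(2-a^2)_+$ lies within $1/2$ of a multiple of $1+z$. It follows that there is an open arc $J\ni-1$ such that $a^2\geq1$ in every irreducible representation in which the scalar $z$ lies in $J$.

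Choose a continuous $\theta:\mathbb T\to\mathbb T$ of degree $1$ which equals $1$ off $J$ and satisfies $\theta(\bar\zeta)=\overline{\theta(\zeta)}$. Let $f(r)=\min(1,\max(0,(1+r)/2))$ and
\[w=1+(\theta(z)-1)f(a).\]
In each irreducible representation, either $\theta(z)=1$ or $f(a)$ is a projection. So $w$ is unitary. As $\rho(\theta(z))=\theta(z)^*$ and $\rho(f(a))=1-f(a)$,
\[z\rho(w)\simeq\theta(z)\rho(w)=\theta(z)+(1-\theta(z))(1-f(a))=w.\qedhere\]
\end{proof}

Our other examples rest on a criterion for unitaries to commute up to homotopy.

\begin{lm}\label{Eigen}
Let $u$ and $v$ be unitaries in a unital C*-algebra with $uv\not\simeq vu$. For all $\zeta,\mu\in\mathbb T$, some representation has a unit vector $\xi$ with $u\xi=\zeta\xi$ and $v\xi=\mu\xi$.
\end{lm}

\begin{proof}
Suppose not, and rescale so that $\zeta=\mu=1$. No state vanishes on $|1-u|^2+|1-v|^2$, so this element is invertible. Hence $R=f(u)+f(v)$ is invertible for some continuous $f\geq0$ on $\mathbb T$ which vanishes near $1$. Choose $\theta:\mathbb T\to\mathbb T$ of degree $1$ with $(\theta-1)f=0$, and put
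\[x=\theta(u)-1\qquad\text{and}\qquad y=R(\theta(v)-1)R^{-1}.\]
Then $xy=0$. Also $u\simeq1+x$ and $v\simeq1+y$, as $R$ is positive. Now
\[(1+y)(1+x)(1+y)^{-1}(1+x)^{-1}=1+y(1+x)^{-1}x.\]
The last summand has square zero, so this commutator is homotopic to $1$. Thus $uv\simeq vu$, a contradiction.
\end{proof}

\begin{prp}\label{Conjugate}
In a recoverable group, if $b$ commutes with $c=t^{-1}bt$ then $b=c$.
\end{prp}

\begin{proof}
We may assume the group is generated by $b$ and $t$. We claim that $g=cb^{-1}$ commutes with $t$. If not then $gt\not\simeq tg$, by Proposition \ref{Torus}. Put
\[S=(b+b^*)t-t^*(b+b^*)\qquad\text{and}\qquad\psi=b+b^*-c-c^*.\]
As $S^*=-S$, Lemma \ref{Eigen} gives, for each $\epsilon>0$, a unit vector $\xi_\epsilon$ in some representation with $t\xi_\epsilon=\xi_\epsilon$ and $e^{\epsilon S}g\xi_\epsilon=i\xi_\epsilon$. Then $S\xi_\epsilon=\psi\xi_\epsilon$, so
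\[\|(-ig-1+\epsilon\psi)\xi_\epsilon\|=O(\epsilon^2).\]
In the commutative algebra $C^*(b,c)$, the element $g$ is unitary and $\psi$ is self-adjoint. Hence $|-ig-1+\epsilon\psi|\geq\epsilon|\psi|$ for $\epsilon\leq1/4$. It follows that $\|\psi\xi_\epsilon\|\to0$ and $\|(g-i)\xi_\epsilon\|\to0$.

A cluster point of these vector states yields a representation with a unit vector $\xi$ such that $t\xi=\xi$, $g\xi=i\xi$ and $\psi\xi=0$. The first two equations give
\[\langle b^2\xi,\xi\rangle=\langle c^2\xi,\xi\rangle=-\langle b^2\xi,\xi\rangle,\]
so $b\xi\perp b^*\xi$. But then $\psi\xi=(1-i)b\xi+(1+i)b^*\xi\neq0$. This contradiction proves the claim.

So the commutator $g$ is central, and the group is a quotient of the Heisenberg group. If $g$ had infinite order, the quotient map would be injective on the centre and hence injective, contradicting Proposition \ref{Heisenberg}. So $g$ has finite spectrum. Thus $g\simeq1$, and $g=1$ by Proposition \ref{Torus}.
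\end{proof}

Lastly, we exploit the fact that isotropy outside the interior is unrestricted. The groupoid $H$ below is a variant of those of Higson, Lafforgue and Skandalis \cite{HLS02}.

\begin{prp}\label{Limit}
Let $\Gamma$ be recoverable and let $F$ be the free group on $a,b$. Take homomorphisms $\pi_n:F\to\Gamma$ and a surjective homomorphism $\pi:F\to\Lambda$. Suppose that for each $f\in F$ and all sufficiently large $n$, we have $\pi_n(f)=1$ if and only if $\pi(f)=1$. Then $\Lambda$ is amenable.
\end{prp}

\begin{proof}
Suppose not, and let $g=aba^{-1}b^{-1}$, so $\pi(g)\neq1$. No representation of $C^*_r(\Lambda)$ has a $\Lambda$-fixed unit vector, so $\pi(g)\simeq1$ by Lemma \ref{Eigen}. Unitary paths starting at $1$ lift along surjections, so there is a unitary path $(w_t)_{t\in[0,1]}$ in the full C*-algebra $C^*(F)$ with $w_0=1$ and $\pi(gw_1)=1$ in $C^*_r(\Lambda)$. Extend it to $\mathbb R$, constantly on each side.

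Let $Z$ be the one-point compactification of the discrete set $\mathbb N\sqcup\Lambda$. Let $F$ act on $Z$, translating $\Lambda$ through $\pi$ and fixing all other points. Put $\pi_z=\pi$ for $z\notin\mathbb N$. The pairs $(f,z)$ with $\pi_z(f)=1$ form a normal bundle of subgroups of $F\ltimes Z$, which is clopen by hypothesis. So the quotient $H$ is a Hausdorff \'etale groupoid. Its interior isotropy group is $\pi_n[F]$ at $n\in\mathbb N$, and is trivial elsewhere because the free orbit $\Lambda$ accumulates at $\infty$.

Let $w$ be the image of $gw_1$ under the natural map $C^*(F)\to C^*_r(H)$. The regular representation of $H$ at any $z\notin\mathbb N$ restricts on $F$ to the regular representation of $\Lambda$, so there $w$ acts as $1$. At $n\in\mathbb N$, the diagonal acts by scalars. Thus $w$ commutes with $C(Z)$.

Let $K=H\times\{1,2\}^2$, let $K_0$ be the discrete part of $K$ lying over $Z\setminus\{\infty\}$, and let $J=\mathbb R\setminus[0,1]$. Viewing $\mathbb R$ as a groupoid of units, put
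\[G=(K_0\times\mathbb R)\cup(K\times J)\subseteq K\times\mathbb R.\]
Let $\alpha$ be the automorphism of $K_0$ which is the identity over $\Lambda$ and conjugation by $\mathrm{diag}(\pi_n(g),1)$ over $n$. Form $G'$ from the same two pieces, but identify $(\kappa,t)$ in the first piece with $(\kappa,t)$ in the second when $t<0$, and with $(\alpha(\kappa),t)$ when $t>1$. In both groupoids, the pieces are restrictions to open invariant sets of units. So $G$ and $G'$ are second countable Hausdorff \'etale groupoids whose interior isotropy groups embed in $\Gamma$, and each reduced C*-algebra is the sum of two corresponding ideals.

On $C^*_r(K_0\times\mathbb R)$, conjugate by $\mathrm{diag}(\pi_n(w_t),1)$ over $(n,t)$, and by $1$ over $\Lambda$. On $C^*_r(K\times J)$, conjugate by $1$ for $t<0$, and by $\mathrm{diag}(w,1)$ for $t>1$. Both automorphisms fix the diagonal. Viewed as maps from ideals of $C^*_r(G)$ to ideals of $C^*_r(G')$, they restrict to the same isomorphism between the intersections, by the choice of $\alpha$. They therefore combine to a diagonal-preserving *-isomorphism, and so $G\cong G'$.

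However, $G$ and $G'$ are not even homeomorphic. In both, the open components are the lines $\{\kappa\}\times\mathbb R$ for $\kappa\in K_0$, and the other components are half-lines over $\infty$. In $G'$, let $P$ and $Q$ be the unions of the lines indexed by $(z,1,2)$, for units $z\in\Lambda$ and $z\in\mathbb N$ respectively. For $t<0$, both accumulate on the half-line indexed by $(\infty,1,2)$. For $t>1$, they accumulate on different half-lines, as $\pi(g)\neq1$. So $\overline P\cap\overline Q$ is a single half-line. This cannot happen for unions of open components of $G$, because the homeomorphism $t\mapsto1-t$ preserves every line and moves every half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Gamma$ be recoverable. Unitaries of finite order are homotopic to $1$, so $\Gamma$ is torsion-free by Proposition \ref{Torus}. Applying Proposition \ref{Limit} to constant sequences shows that two-generator subgroups are amenable.

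The normal closures of finitely many non-trivial elements of $F$ have a non-trivial element in common. If $\Gamma$ had no law, some homomorphism $F\to\Gamma$ would be non-trivial on that element, and hence on all the given ones. We could then apply Proposition \ref{Limit} with $\Lambda=F$, which is not amenable. So $\Gamma$ satisfies a law.

Elementary amenable groups are built from the trivial group by transfinitely repeating two operations on a class $\mathcal X$: passing to the groups whose finitely generated subgroups lie in $\mathcal X$, and passing to the groups with a normal subgroup in $\mathcal X$ and virtually abelian quotient \cite[\S3]{KLM88}. By induction, it suffices to show that $K\leq\Gamma$ is abelian if it has an abelian normal subgroup $N$ with $K/N$ virtually abelian. By Proposition \ref{Conjugate}, in any subgroup of $\Gamma$, abelian normal subgroups are central. In particular, $N$ is central in $K$. Let $L/N$ be abelian, normal and of finite index in $K/N$. For $b\in L$, the subgroup $\langle b\rangle N$ is abelian and normal in $L$, and so is central in $L$. Thus $L$ is abelian, and hence central in $K$. By Schur's theorem, $[K,K]$ is finite and therefore trivial.

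Finally, finitely generated amenable linear groups are virtually solvable \cite{Tits72}. So in a recoverable linear group, any two elements commute. The converse in the last statement follows from Theorem \ref{A}.
\end{proof}

\section{Gradings}

Let $\mathsf c:G\to\Gamma$ be a locally constant homomorphism to a group, and let $A_\gamma$ consist of those $a\in F^p_\lambda(G)$ supported in $\mathsf c^{-1}\{\gamma\}$. These \emph{homogeneous} elements form a semigroup $\bigcup_\gamma A_\gamma$. Given $\mathsf c':G'\to\Gamma$, define $A'_\gamma\subseteq F^q_\lambda(G')$ in the same way. The next result strengthens the graded reconstruction in \cite[\S6]{CRST21}, just as Theorem \ref{A} strengthens the ungraded one.

\begin{thm}
Let $G$ and $G'$ be Hausdorff \'etale groupoids graded as above, and suppose each $I_x\cap\mathsf c^{-1}\{1\}$ is torsion-free abelian. Let $\phi:\bigcup_\gamma A_\gamma\to\bigcup_\gamma A'_\gamma$ be a semigroup isomorphism taking $C_0(G^0)$ onto $C_0(G'^0)$ and each $A_\gamma$ onto $A'_\gamma$. Then there is an \'etale groupoid isomorphism $\widetilde\phi:G\to G'$ with $\mathsf c'\circ\widetilde\phi=\mathsf c$.
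\end{thm}

\begin{proof}
Replace $I$ by $I\cap\mathsf c^{-1}\{1\}$, replace $C$ by $C\cap A_1$, and replace $T$ by its homogeneous elements. Use only homogeneous bumps. The new $I$ is still an open, conjugation invariant bundle of isotropy subgroups, and the new $C$ still consists of the elements supported in $I$. Moreover, \eqref{Isosection} still holds, as $\mathsf c$ is constant on the support of each $a\in T$. The proofs in Sections \ref{Commutant}--\ref{Reconstruction} thus apply unchanged and produce $\widetilde\phi$. As $O_a\subseteq\supp(a)I$, we have $T_g\subseteq A_{\mathsf c(g)}$, and likewise for $G'$. So $\phi[T_g]=T'_{\widetilde\phi(g)}$ gives $\mathsf c'(\widetilde\phi(g))=\mathsf c(g)$.
\end{proof}

\end{document}
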